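\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\BMO}{\operatorname{BMO}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[Zygmund dilations: a short proof]{Zygmund dilations: a short proof of the commutator and bilinear estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two main theorems of Airta, Li and Martikainen on
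paraproduct free singular integrals adapted to Zygmund dilations: the little $\BMO$
commutator estimate and the bilinear $T1$ theorem. Both come from one decomposition on the
standard dyadic grid. Although the linear operators can be unbounded with Zygmund weights,
they are bounded with a fixed small power of every Zygmund $A_2$ weight, and this is
enough for the Cauchy integral trick.
\end{abstract}

\maketitle

\section{Introduction}
The Zygmund dilations $(x^1,x^2,x^3)\mapsto(\delta_1x^1,\delta_2x^2,\delta_1\delta_2x^3)$
scale three variables with only two parameters. Singular integrals that respect them go back
to Nagel--Wainger \cite{NW} and Ricci--Stein \cite{RS}. The relevant sets are the
\emph{Zygmund rectangles} $I=I^1\times I^2\times I^3$ with $|I^3|=|I^1||I^2|$. Taking suprema
over these, and writing $\ave{f}_I$ for an average, one obtains the weights of
Fefferman--Pipher \cite{FP} and a little $\BMO$ space:
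\[
 [w]_{A_{2,Z}}:=\sup_I\,\ave{w}_I\ave{w^{-1}}_I,\qquad
 \|b\|_{\bmo_Z}:=\sup_I\,\ave{|b-\ave{b}_I|}_I.
\]

Han--Li--Lin--Tan \cite{HLLT} studied convolution kernels of minimal regularity. Compared to
tri-parameter kernels, these have the additional decay $D_\theta(|x^1x^2|/|x^3|)$, where
\[
 D_\theta(t):=(t+t^{-1})^{-\theta}.
\]
Hyt\"onen--Li--Martikainen--Vuorinen \cite{HLMV} treated non-convolution kernels by means of a
dyadic representation theorem. They showed that estimates with Zygmund weights hold for
$\theta=1$ and can fail for $\theta<1$. The Cauchy integral trick of Coifman--Rochberg--Weiss
\cite{CRW}, brought to this setting in \cite{DLOPW}, bounds the commutator
$[b,T]f=bTf-T(bf)$ by using weighted estimates, so it appears to need $\theta=1$.
Airta--Li--Martikainen \cite{ALM} nevertheless proved the following.

\begin{thm}\label{thm:comm}
Let $T$ be a linear paraproduct free Calder\'on--Zygmund operator adapted to Zygmund dilations
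(Definition \ref{def:czz}), with any $\theta\in(0,1]$. For $b\in L^1_{\mathrm{loc}}$ and
$1<p<\infty$ we have
\[
 \|[b,T]\|_{L^p\to L^p}\lesssim\|b\|_{\bmo_Z}.
\]
\end{thm}

The proof in \cite{ALM}, which is the only one we know of, starts from the representation
theorem of \cite{HLMV}. It expands a product $bf$ into nine paraproducts, bounds eight of them
using $H^1$--$\BMO$ duality, sparse domination and $A_\infty$ extrapolation, and commutes the
ninth with the dyadic shifts. See \cite{LM} for the converse estimate and \cite{FLM} for
related methods in the flag setting.

We show that the Cauchy trick works for every $\theta$. We write $T=\sum_sT_s$, where the norm
of $T_s$ decays exponentially in $|s|$ without weights and grows at most exponentially with
Zygmund weights. Interpolation then bounds $T$ on $L^p(w^\varepsilon)$ for all $w\in A_{2,Z}$
and a small $\varepsilon>0$ (Proposition \ref{prop:weight}). The trick needs no more than this.

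The decomposition is constructed directly from the kernel assumptions, and it works equally
well for multilinear operators. It therefore also gives the other main theorem of \cite{ALM}.

\begin{thm}\label{thm:bil}
Let $T$ be a bilinear paraproduct free Calder\'on--Zygmund operator adapted to Zygmund dilations
(Definition \ref{def:czz}). If $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$, so that
$1/2<p<\infty$, then
\[
 \|T(f_1,f_2)\|_{L^p}\lesssim\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}.
\]
\end{thm}

No result of \cite{ALM} or \cite{HLMV} is used. Random grids, paraproducts, sparse domination
and multilinear extrapolation do not appear, and the only external inputs are the four
classical facts of Section \ref{sec:facts}. On the other hand, we do not recover the
by-products of \cite{ALM}, such as the paraproduct bounds.

Several of the ideas are borrowed. Expanding a form so that all functions have the same scale
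goes back to Beylkin--Coifman--Rokhlin \cite{BCR} and Figiel \cite{Fi}, and the Zygmund version
is from \cite{HLMV,ALM}. Differences of neighbouring averages also come from \cite{Fi}, and the
slicing of Zygmund weights in Lemma \ref{lem:S} is as in \cite{HLMV}. We cut the coefficients
into pieces in the way molecules are cut into atoms by Coifman--Weiss \cite{CW}. The range
$p\le1$ is reached by the level set argument of Chang--Fefferman \cite{CF}; compare \cite{MPTT}.
Interpolating a decaying estimate with a weighted one is familiar from
Duoandikoetxea--Rubio de Francia \cite{DR}, and interpolation with change of measure is applied
in \cite{HLMV} to maximal functions in order to reach $\theta=1$. That the Cauchy trick needs
only a restricted class of weights is a theme of \cite{BMMST}.

Section \ref{sec:mra} sets up the multiresolution and the square function estimates, and
Section \ref{sec:sio} defines the operators. Their coefficients are estimated in Section
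\ref{sec:coef} and cut into blocks in Section \ref{sec:str}. In Section \ref{sec:bdd} we sum
the blocks and prove Theorem \ref{thm:bil}. Theorem \ref{thm:comm} is proved in Section
\ref{sec:comm}.

\section{Zygmund multiresolution analysis}\label{sec:mra}

\subsection{Averages and differences}
We write $x=(x^1,x^{23})\in\R\times\R^2$ and $I=I^1\times I^{23}$. Only the standard dyadic
grid is used, and a \emph{step function} is a finite linear combination of indicators of dyadic
rectangles. The concentric triple of $I$ is $3I$, and $M$ is the maximal operator over all
axis-parallel rectangles.

Let $E_j$ average a function on $\R^d$ over the dyadic cubes of side $2^{-j}$, and let
$\Delta_j=E_j-E_{j-1}$. On $\R$ we also use the difference of neighbouring averages
\[
 \nabla_jg:=(E_jg)(\cdot+2^{-j})-E_jg.
\]
On $\R^3$, a superscript $\nu\in\{1,2,3\}$ means that a one-dimensional operator acts in the
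variable $x^\nu$. For $l\in\Z^3$ and $\Gamma\subset\{1,2,3\}$ put
\[
 \bE_l:=E^1_{l_1}E^2_{l_2}E^3_{l_3},\qquad
 \nabla_l^\Gamma:=\prod_{\nu\in\Gamma}\nabla^\nu_{l_\nu}.
\]
Thus $\nabla_l^\Gamma$ depends only on $(l_\nu)_{\nu\in\Gamma}\in\Z^\Gamma$, and
$\nabla_l^\emptyset$ is the identity. A dyadic rectangle has \emph{scale} $l$ if
$|I^\nu|=2^{-l_\nu}$ for all $\nu$. The Zygmund scales are
\[
 \calZ:=\{l\in\Z^3\colon l_3=l_1+l_2\}.
\]

\subsection{Classical facts}\label{sec:facts}
Here and later, constants depend on a weight only through an upper bound for its
characteristic.
\begin{enumerate}
\item[(F1)] A weight $w\in A_2(\R^d)$ is doubling, and for some $\beta>0$ it satisfies
$w(F)\lesssim(|F|/|Q|)^\beta w(Q)$ for subsets $F$ of cubes $Q$. Moreover,
$\sum_j\|\Delta_jg\|_{L^2(w)}^2\lesssim\|g\|_{L^2(w)}^2$, see \cite{Bu}.
\item[(F2)] Call $w$ a strong $A_2$ weight if it satisfies the $A_2$ condition over all
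rectangles. Such a weight is uniformly $A_2$ in each variable, and $M$ is bounded on $L^2(w)$.
An operator that is bounded on $L^2(w)$ for all strong $A_2$ weights is bounded on $L^p$ for
$1<p<\infty$. This is Rubio de Francia's extrapolation, see \cite[Chapter 3]{CMP}.
\item[(F3)] (Stein--Weiss \cite{SW}.) Let $1<q<\infty$, $0<\eta<1$ and
$1/p=(1-\eta)/q+\eta/2$. A linear operator with norm $N_0$ on $L^q$ and norm $N_1$ on $L^2(w)$
has norm at most $N_0^{1-\eta}N_1^\eta$ on $L^p(w^{\eta p/2})$.
\item[(F4)] (Dyadic John--Nirenberg inequality.) Divide a rectangle $I$ repeatedly into $16$
congruent subrectangles, so that the diameters tend to zero. If the mean oscillation of $b$ is
at most $1$ on $I$ and on all these rectangles, then
$\ave{\exp(\gamma|b-\ave{b}_I|)}_I\le C$ with absolute constants $\gamma,C>0$.
\end{enumerate}

\subsection{Square functions}
\begin{lem}\label{lem:nb}
Let $w\in A_2(\R^d)$, let $e$ be a coordinate unit vector and let
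$\tau_jg=g(\cdot+2^{-j}e)-g$. Then
$\sum_j\|\tau_jE_jg\|_{L^2(w)}^2\lesssim\|g\|_{L^2(w)}^2$.
\end{lem}
\begin{proof}
We have $E_jg=\sum_{t\ge0}\Delta_{j-t}g$ pointwise. The function $h=\Delta_{j-t}g$ is constant
on every dyadic cube $L$ of side $2^{t-j}$. Hence, on $L$, the function $\tau_jh$ vanishes
outside a slab of measure $2^{-t}|L|$. On the slab it is the difference of the values of $h$ on
$L'=L+2^{t-j}e$ and on $L$. By (F1) the slab has $w$-measure
$\lesssim2^{-\beta t}\min(w(L),w(L'))$, and so
\[
 \|\tau_j\Delta_{j-t}g\|_{L^2(w)}\lesssim2^{-\beta t/2}\|\Delta_{j-t}g\|_{L^2(w)}.
\]
Take the $\ell^2$ norm in $j$, use (F1) again and sum over $t$.
\end{proof}

\begin{lem}\label{lem:S}
{\rm(a)} The following operator is bounded on $L^p(\R^3)$ for $1<p<\infty$:
\[
 Sf:=\sum_{\Gamma\subset\{1,2,3\}}
 \Big(\sum_{l\in\Z^\Gamma}(M\nabla_l^\Gamma f)^2\Big)^{1/2}.
\]
{\rm(b)} If $w\in A_{2,Z}$ and $\nu\in\{2,3\}$, then
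$\sum_{l\in\calZ}\|\nabla_l^{\{1,\nu\}}\bE_lf\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2$.
\end{lem}
\begin{proof}
(a) Let $w$ be a strong $A_2$ weight. To bound $S$ on $L^2(w)$, remove $M$ by (F2) and apply
Lemma \ref{lem:nb} with $d=1$ in each variable of $\Gamma$. Then extrapolate.

(b) Fix $l_1=j$ and a dyadic interval $I^1$ of length $2^{-j}$. On $I^1\times\R^2$ the function
$\nabla_j^1f$ depends only on $x^{23}$. Let $v(x^{23})=\ave{w(\cdot,x^{23})}_{I^1}$. Since
$v^{-1}\le\ave{w^{-1}(\cdot,x^{23})}_{I^1}$, the weight $v$ satisfies the $A_2$ condition over
the rectangles with $|I^3|=2^{-j}|I^2|$, with constant $[w]_{A_{2,Z}}$. These become squares
after a dilation of $x^3$. Lemma \ref{lem:nb} with $d=2$, summed over $I^1$, now gives
\[
 \sum_{l\in\calZ\colon l_1=j}\|\nabla_l^{\{1,\nu\}}\bE_lf\|_{L^2(w)}^2
 \lesssim\|\nabla_j^1f\|_{L^2(w)}^2.
\]
Shrinking $I^{23}$ to a point in the $A_{2,Z}$ condition, for all $I^1$ with rational
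endpoints, shows that $w(\cdot,x^{23})\in A_2(\R)$ uniformly for almost every $x^{23}$.
So we can sum over $j$ by Lemma \ref{lem:nb} with $d=1$.
\end{proof}

\subsection{Zygmund decomposition of a form}
Let $n\ge1$ and let $\Lambda$ be an $(n+1)$-linear form on step functions. Given $l\in\calZ$
and $a,c\in\{0,\dots,n\}$, define the projections $P_i=P_i^1P_i^{23}$, $0\le i\le n$, by
\[
 P_i^1=\begin{cases}E^1_{l_1},&i<a,\\ \Delta^1_{l_1},&i=a,\\ E^1_{l_1-1},&i>a,\end{cases}
 \qquad
 P_i^{23}=\begin{cases}E^2_{l_2}E^3_{l_3},&i<c,\\
 E^2_{l_2}E^3_{l_3}-E^2_{l_2-1}E^3_{l_3-1},&i=c,\\
 E^2_{l_2-1}E^3_{l_3-1},&i>c.\end{cases}
\]
Telescoping in $l_1$, and then in $l_2$ with $l_1$ fixed, gives
\begin{equation}\label{eq:tel}
 \Lambda(f_0,\dots,f_n)=\sum_{l_1\in\Z}\sum_{l_2\in\Z}\sum_{a,c=0}^n
 \Lambda(P_0f_0,\dots,P_nf_n),
\end{equation}
provided that $\Lambda(u_0,\dots,u_n)\to0$ in the two cases
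\begin{equation}\label{eq:bdry}
 u_i=E^1_{l_1}f_i,\quad l_1\to-\infty;\qquad\quad
 u_i=P_i^1E^2_{l_2}E^3_{l_1+l_2}f_i,\quad l_2\to-\infty.
\end{equation}
Nothing is needed at fine scales, since the $f_i$ are step functions.

\section{Zygmund singular integrals}\label{sec:sio}
An $n$-linear operator $T$ is given by its form
$\Lambda(f_0,\dots,f_n)=\ave{T(f_1,\dots,f_n),f_0}$ on step functions. As usual, boundedness
means an estimate on this dense class, and $T$ then also denotes the bounded extension. Fix
$\theta,\alpha\in(0,1]$. For $x_0,\dots,x_n\in\R^3$ put
$d_\nu=\max_{i,i'}|x_i^\nu-x_{i'}^\nu|$.

\subsection{Full and partial kernel representations}
Let $I_0,\dots,I_n$ be dyadic rectangles. In the following three cases,
$\Lambda(1_{I_0},\dots,1_{I_n})$ is assumed to be the integral of a kernel.
\begin{enumerate}
\item[(K1)] If two of the $I_i^1$ are disjoint and two of the $I_i^{23}$ are disjoint, it is
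the integral over $\prod_iI_i$ of a kernel $K$ with
\[
 |K|\lesssim D_\theta(d_1d_2/d_3)(d_1d_2d_3)^{-n}.
\]
\item[(K2)] If all $I_i^1$ equal $I^1$ and two of the $I_i^{23}$ are disjoint, it is the
integral over $\prod_iI_i^{23}$ of a kernel $K_{I^1}$ with
\[
 |K_{I^1}|\lesssim|I^1|\,D_\theta(|I^1|d_2/d_3)(d_2d_3)^{-n}.
\]
\item[(K3)] If all $I_i^{23}$ equal $I^{23}$ and two of the $I_i^1$ are disjoint, it is the
integral over $\prod_iI_i^1$ of a kernel $K_{I^{23}}$ with
$|K_{I^{23}}|\lesssim|I^{23}|\,d_1^{-n}$.
\end{enumerate}
The kernels are H\"older continuous in the following sense, where $|h_\nu|\le d_\nu/4$. Moving
one $x_i^1$ by $h_1$ changes $K$ and $K_{I^{23}}$ by at most $C(|h_1|/d_1)^\alpha$ times their
size bounds. Moving one $x_i^{23}$ by $(h_2,h_3)$ changes $K$ and $K_{I^1}$ by at most
$C(|h_2|/d_2+|h_3|/d_3)^\alpha$ times their size bounds.

\subsection{Cancellation and weak boundedness}
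The operator is \emph{paraproduct free} if
\[
 \Lambda(\varphi_0\otimes\psi_0,\dots,\varphi_n\otimes\psi_n)=0
\]
in the following two situations, where the $\varphi_i$ are functions on $\R$ and the $\psi_i$
on $\R^2$.
\begin{enumerate}
\item One $\varphi_i$ is a cancellative Haar function, the others equal $1$, and the $\psi_i$
are indicators of dyadic rectangles.
\item One $\psi_i$ is a cancellative one-parameter Haar function, the others equal $1$, and the
$\varphi_i$ are indicators of dyadic intervals.
\end{enumerate}
The Haar functions in (2) span the functions of mean zero on a dyadic rectangle that are
constant on its four quarters. The constant $1$ on $\R^d$ has its usual meaning, as the limit
of the indicators of $[-2^N,2^N)^d$. The \emph{weak boundedness property} is the estimate
$|\Lambda(1_I,\dots,1_I)|\lesssim|I|$ for dyadic Zygmund rectangles $I$.

\begin{defn}\label{def:czz}
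A paraproduct free operator that has the above kernel representations and the weak boundedness
property is called a \emph{paraproduct free Calder\'on--Zygmund operator adapted to Zygmund
dilations}.
\end{defn}

This includes the operators of \cite[Section 4]{HLMV} for $n=1$ and of \cite[Section 3]{ALM}
for $n=2$: let $\theta$ and $\alpha$ be the smallest of the decay and H\"older exponents used
there. Those papers also assume an estimate for second differences of $K$, which we do not
need. From now on $T$ is such an operator, and
\[
 \delta:=\min(\theta,\alpha/4).
\]

\section{Estimates for the coefficients}\label{sec:coef}
For $l\in\calZ$ the Zygmund dilation $x^\nu\mapsto2^{l_\nu}x^\nu$ preserves dyadic rectangles.
Once $\Lambda$ is normalized by the Jacobian, it also preserves all the assumptions and their
constants. When working at a single scale we may therefore take $l=0$.

Let $Q_m=m+[0,1)^3$ for $m\in\Z^3$. For $\bm=(m_0,\dots,m_n)\in(\Z^3)^{n+1}$ define
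\begin{gather*}
 \lambda(\bm)=\Lambda(1_{Q_{m_0}},\dots,1_{Q_{m_n}}),\qquad
 r_\nu=1+\max_{i,i'}|m_i^\nu-m_{i'}^\nu|,\\
 r_-=\min(r_2,r_3),\qquad r_+=\max(r_2,r_3),\qquad
 \sigma=(r_1r_2r_3)^{-n}(r_1r_-/r_+)^\delta.
\end{gather*}
All of $r_\nu$, $r_\pm$ and $\sigma$ change by bounded factors when $\bm$ moves a bounded
distance.

\begin{lem}\label{lem:lambda}
We have $|\lambda(\bm)|\lesssim\sigma$. Changing one $m_i^1$ by $1$ changes $\lambda(\bm)$ by
$O(r_1^{-\alpha}\sigma)$. Changing the entries of one $m_i^{23}$ by at most $1$ changes
$\lambda(\bm)$ by $O(r_-^{-\alpha}\sigma)$.
\end{lem}
\begin{proof}
We first note that
\begin{equation}\label{eq:int}
 \int_{\prod_iQ_{m_i}^\nu}d_\nu^{-n+\rho}\lesssim r_\nu^{-n+\rho}
 \qquad\text{if $\rho=\delta$, or if $|\rho|\le\delta$ and $r_\nu>1$.}
\end{equation}
If $r_\nu\ge3$, then $d_\nu\sim r_\nu$. If $r_\nu=2$, two adjacent intervals occur, and
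$d_\nu\ge\max_i|x_i^\nu-z|$, where $z$ is their common endpoint. The singularity is then
integrable in $\R^{n+1}$ because $\delta<1$. If $r_\nu=1$, use the integrability of
$|v|^{-n+\delta}$ near $0\in\R^n$.

If $r_1=r_+=1$, the bound for $\lambda$ is the weak boundedness property. If $r_1>r_+=1$, it
follows from (K3) and \eqref{eq:int}. If $r_+>1$, use (K1) when $r_1>1$ and (K2) when $r_1=1$.
Estimate $D_\theta(t)\le t^\delta$ if $r_3\ge r_2$, and $D_\theta(t)\le t^{-\delta}$ if
$r_2>r_3$. With this choice the exponent $\rho=-\delta$ occurs only in variables with
$r_\nu>1$. Hence \eqref{eq:int} bounds the integral by
$(r_1r_2r_3)^{-n}r_1^{\pm\delta}(r_-/r_+)^\delta\le\sigma$.

The first difference estimate follows from the size estimate if $r_1<10$. If $r_1\ge10$, the
two coefficients are integrals of the same kernel, and $d_1\sim r_1$ and $d_1\ge8$ on the
domain of integration. Translate the variable $x_i^1$ and use H\"older continuity. This
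multiplies the previous computation by $r_1^{-\alpha}$. The second difference estimate is
proved in the same way, with $r_-$ in place of $r_1$.
\end{proof}

\begin{lem}
The identity \eqref{eq:tel} holds for all step functions.
\end{lem}
\begin{proof}
Constants in this proof may depend on the $f_i$ and, in the second case of \eqref{eq:bdry},
on $l_1$. In both cases the $u_i$ are supported in a rectangle $R$ with $|R|\to\infty$, and
$|u_i|\lesssim|R|^{-1}$. Moreover, $R$ is tiled by Zygmund rectangles $Q$ of a single scale,
with $|Q|\gtrsim1$, on which the $u_i$ are constant. This scale is $(l_1,N-l_1,N)$ with a large
fixed $N$ in the first case, and $(l_1,l_2,l_1+l_2)$ in the second. Summing the bound
$\sigma\le(r_1r_2r_3)^{-n+\delta}$ over all tuples of tiles gives
\[
 |\Lambda(u_0,\dots,u_n)|\lesssim|R|^{-n-1}|Q|\,(|R|/|Q|)^{1+\delta}
 \lesssim|R|^{\delta-n}\to0.\qedhere
\]
\end{proof}

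Fix $a$ and $c$, still with $l=0$. The functions $g_i=P_if_i$ are constant on the cubes $Q_m$
and satisfy $P_ig_i=g_i$. Therefore
\begin{equation}\label{eq:kappa}
 \Lambda(g_0,\dots,g_n)=\sum_{\bm}\kappa(\bm)\prod_{i=0}^ng_i(m_i),\qquad
 \kappa(\bm):=\Lambda(P_01_{Q_{m_0}},\dots,P_n1_{Q_{m_n}}).
\end{equation}
We describe $\bm$ by a base point $y\in\Z^3$ and relative positions $v^1,v^2,v^3\in\Z^n$:
\[
 y=(m_a^1,m_c^2,m_c^3),\qquad v^1=(m_i^1-y^1)_{i\ne a},\qquad
 v^\nu=(m_i^\nu-y^\nu)_{i\ne c},\quad\nu=2,3.
\]

\begin{lem}\label{lem:kappa}
For each fixed $y$ we have
\[
 |\kappa|\lesssim\prod_{\nu=1}^3(1+|v^\nu|)^{-n-\delta},\qquad
 \sum_{v^1}\kappa=0,\qquad\sum_{v^2,v^3}\kappa=0.
\]
\end{lem}
\begin{proof}
Each $P_i1_{Q_m}$ is a bounded combination of indicators of unit cubes that touch $Q_m$. Since
$P_a^1$ is a martingale difference, $\kappa(\bm)$ is a bounded combination of differences of
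the first kind in Lemma \ref{lem:lambda}, taken at points near $\bm$. Because of $P_c^{23}$, it
is also such a combination of differences of the second kind. Thus
\[
 |\kappa(\bm)|\lesssim\sigma\min(r_1^{-\alpha},r_-^{-\alpha})
 \le\sigma\,(r_1r_-)^{-2\delta}=(r_1r_2r_3)^{-n-\delta},
\]
and $r_\nu\sim1+|v^\nu|$. For $i\ne a$ and $N\ge1$, the sum of $P_i^11_{[k,k+1)}$ over
$-2^N\le k<2^N$ is $1_{[-2^N,2^N)}$. So $\sum_{v^1}\kappa=0$ by the first paraproduct free
condition. The second condition gives the last identity in the same way.
\end{proof}

\section{Structural decomposition}\label{sec:str}
For $s\in\{0,1,\dots\}^3$ and $l\in\calZ$, put $|s|=s_1+s_2+s_3$ and let $\calR_{s,l}$ consist
of the dyadic rectangles $R$ with $|R^\nu|=2^{s_\nu+1-l_\nu}$. A tuple
$(\Gamma_0,\dots,\Gamma_n)$ of subsets of $\{1,2,3\}$ is \emph{admissible} if exactly two of
the sets contain $1$, exactly two meet $\{2,3\}$, and none contains both $2$ and $3$.

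\begin{prop}\label{prop:block}
Let $l\in\calZ$. There are forms $\Lambda_{s,R}$, $R\in\calR_{s,l}$, defined on locally
integrable functions and depending only on their restrictions to $3R$, such that for step
functions
\[
 \sum_{a,c}\Lambda(P_0f_0,\dots,P_nf_n)
 =\sum_s\sum_{R\in\calR_{s,l}}\Lambda_{s,R}(f_0,\dots,f_n).
\]
They satisfy
\begin{equation}\label{eq:fine}
 |\Lambda_{s,R}(f_0,\dots,f_n)|\lesssim2^{-\delta|s|}|R|
 \sum_{(\Gamma_i)}\sum_{(t_i)}\prod_{i=0}^n
 \big\langle|\nabla^{\Gamma_i}_{l-t_i}f_i|\big\rangle_{3R},
\end{equation}
where $(\Gamma_i)$ is admissible and $t_i\in\{0,\dots,|s|+1\}^{\Gamma_i}$. If $n=1$, they also
satisfy
\begin{equation}\label{eq:crude}
 |\Lambda_{s,R}(f_0,f_1)|\lesssim2^{2|s|}|R|\prod_{i=0}^1\sum_{\nu=2}^3
 \big\langle|\nabla_l^{\{1,\nu\}}\bE_lf_i|\big\rangle_{3R}.
\end{equation}
\end{prop}
\begin{proof}
We may take $l=0$ and treat each pair $a,c$ separately.

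\emph{Step 1: cutting the coefficients.}
Let $B_k=\{v\in\Z^n\colon|v|_\infty<2^k\}$ for $k\ge0$. For $u\in\ell^1(\Z^n)$ define
\[
 V_ku=1_{B_k}\Big(u+\frac1{\#B_k}\sum_{v\notin B_k}u(v)\Big),\qquad
 U_0=V_0,\qquad U_k=V_k-V_{k-1}\quad(k\ge1).
\]
The $V_k$ are contractions on $\ell^1$ that preserve the sum of $u$ and converge strongly to
the identity. Thus $U_ku$ has sum zero for $k\ge1$, while $U_0u=1_{\{0\}}\sum u$. If
$|u(v)|\le(1+|v|)^{-n-\delta}$, then $\sum_{v\notin B_k}|u(v)|\lesssim2^{-\delta k}$, and so
$|U_ku|\lesssim2^{-(n+\delta)k}1_{B_k}$.

For fixed $y$, let $\kappa_s$ be the result of applying $U_{s_\nu}$ to $\kappa$ in the variable
$v^\nu$, for $\nu=1,2,3$. By Lemma \ref{lem:kappa},
\begin{equation}\label{eq:atom}
 \kappa=\sum_s\kappa_s,\qquad
 |\kappa_s|\lesssim2^{-(n+\delta)|s|}\prod_{\nu=1}^31_{B_{s_\nu}}(v^\nu),
\end{equation}
and $\kappa_s=0$ if $s_1=0$ or $s_2=s_3=0$. Hence, for every $s$, there is a $\nu\in\{2,3\}$
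such that
\begin{equation}\label{eq:canc}
 \sum_{v^1}\kappa_s=0\qquad\text{and}\qquad\sum_{v^\nu}\kappa_s=0.
\end{equation}
With $g_i=P_if_i$, define
\[
 \Lambda_{s,R}(f_0,\dots,f_n)=\sum_{\bm\colon y\in R}\kappa_s(\bm)\prod_{i=0}^ng_i(m_i).
\]
The claimed identity follows from \eqref{eq:kappa}. Only cubes $Q_{m_i}\subset3R$ occur in the
sum, and $g_i1_{3R}$ depends only on $f_i1_{3R}$.

\emph{Step 2: using the cancellation.}
Let $A^\mu$ take the average over $R^\mu$ in the variable $x^\mu$, so that the result does not
depend on $x^\mu$. The product $g_a(m_a)\prod_{i\ne a}A^1g_i(m_i)$ does not depend on $v^1$, so
by \eqref{eq:canc} we may subtract it from $\prod_ig_i(m_i)$. The difference telescopes into
$n$ products. In each of them, one $g_i$ with $i\ne a$ is replaced by $(1-A^1)g_i$, and some
other $g_i$ with $i\ne a$ are replaced by $A^1g_i$. Treat each of these products in the same
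way in the variable $x^\nu$, with $c$ in place of $a$. Finally, split
$P_c^{23}=\Delta_0^2E_0^3+E_{-1}^2\Delta_0^3$.

We are left with boundedly many products $\prod_iG_i(m_i)$, where $G_i=O_i^1O_i^2O_i^3f_i$ and
each $O_i^\mu$ is a one-dimensional operator of one of two types:
\[
 \text{\emph{averaging}: } E_0,\ E_{-1},\ A;\qquad\quad
 \text{\emph{cancellative}: } \Delta_0,\ E_0-A,\ E_{-1}-A.
\]
By construction, the sets $\Gamma_i=\{\mu\colon O_i^\mu\text{ is cancellative}\}$ form an
admissible tuple. Since $|R|=8\cdot2^{|s|}$, the estimate \eqref{eq:atom} shows that each
product contributes at most a constant times
\begin{equation}\label{eq:G}
 2^{-(n+\delta)|s|}\prod_{i=0}^n\int_{3R}|G_i|
 \sim2^{-\delta|s|}|R|\prod_{i=0}^n\ave{|G_i|}_{3R}.
\end{equation}

\emph{Step 3: one-dimensional estimates.}
Let $J=R^\mu$ and $k=s_\mu$, so that $|J|=2^{k+1}$, and let $\|\cdot\|$ be the norm of
$L^1(3J)$. An averaging operator satisfies $\|Og\|\le3\|g\|$. We claim that a cancellative one
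satisfies
\begin{equation}\label{eq:1d}
 \|Og\|\lesssim\sum_{t=0}^{k+1}\|\nabla_{-t}g\|\qquad\text{and}\qquad
 \|Og\|\lesssim2^k\|\nabla_0g\|.
\end{equation}
Indeed, $O$ is a sum of some of the operators $\Delta_0,\dots,\Delta_{-k}$ and $E_{-k-1}-A$. On
a dyadic interval of length $2^{t+1}$, the function $|\Delta_{-t}g|$ equals half the value of
$|\nabla_{-t}g|$ on the left child, so $\|\Delta_{-t}g\|\le\|\nabla_{-t}g\|$ for $t\le k$. The
function $(E_{-k-1}-A)g$ vanishes on $J$. On each neighbour of $J$ it equals, up to sign, the
value of $\nabla_{-k-1}g$ on $J$ or on the left neighbour. This proves the first estimate. For
the second, note that on $3J$ the function $|Og|$ is at most the oscillation of $E_0g$ over
$3J$, which is at most $\|\nabla_0g\|$.

Operators in different variables commute, so by Fubini's theorem these bounds can be inserted
in \eqref{eq:G} one variable at a time. The first bound in \eqref{eq:1d} gives \eqref{eq:fine}.
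If $n=1$, each $\Gamma_i$ is $\{1,2\}$ or $\{1,3\}$. Replacing $f_i$ by $\bE_0f_i$ does not
change $g_i$, and then the second bound gives \eqref{eq:crude}.
\end{proof}

\section{Boundedness of the blocks}\label{sec:bdd}
Let $\calR_s$ be the disjoint union of the families $\calR_{s,l}$, $l\in\calZ$.

\begin{prop}\label{prop:sum}
For every measurable set $\Omega\subset\R^3$ we have
\[
 \sum_{\substack{R\in\calR_s\\ |R\cap\Omega|\ge|R|/2}}|\Lambda_{s,R}(f_0,\dots,f_n)|
 \lesssim2^{-\delta|s|/2}\int_\Omega\prod_{i=0}^nSf_i.
\]
\end{prop}
\begin{proof}
In \eqref{eq:fine}, use $|R|\le2|R\cap\Omega|$ and bound each average by the maximal function
at points of $R\cap\Omega$. The rectangles of $\calR_{s,l}$ are disjoint, and there are
$O((1+|s|)^4)$ choices of $(\Gamma_i)$ and $(t_i)$. So it suffices to show, for each choice,
that
\[
 \sum_{l\in\calZ}\prod_{i=0}^nM\nabla^{\Gamma_i}_{l-t_i}f_i\le\prod_{i=0}^nSf_i.
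\]
For fixed $l_1$, exactly two factors depend on $l_2$, each through a single index, which is
either $l_2$ or $l_3=l_1+l_2$. The Cauchy--Schwarz inequality in $l_2$ replaces these two
factors by their $\ell^2(\Z)$ norms in that index, and this removes the relation between $l_3$
and $l_1$. Now only the two factors with $1\in\Gamma_i$ depend on $l_1$. A second application
of the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Take $\Omega=\R^3$ and use H\"older's inequality and Lemma \ref{lem:S}(a). We find that the
absolutely convergent series $\sum_{R\in\calR_s}\Lambda_{s,R}$ is the form of an operator $T_s$
with
\begin{equation}\label{eq:Ts}
 \|T_s\|_{L^{p_1}\times\dots\times L^{p_n}\to L^p}\lesssim2^{-\delta|s|/2},\qquad
 1<p,p_1,\dots,p_n<\infty,\quad\frac1p=\sum_{i=1}^n\frac1{p_i}.
\end{equation}
By absolute convergence, \eqref{eq:tel} and Proposition \ref{prop:block} give $T=\sum_sT_s$. In
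particular, $T$ is bounded in the range \eqref{eq:Ts}.

\begin{proof}[Proof of Theorem \ref{thm:bil}]
Only the case $p\le1$ remains. Fix $s$ and non-zero step functions $f_1,f_2$. Let
$G=Sf_1\,Sf_2\in L^1\cap L^p$, and for $j\in\Z$ put
\begin{gather*}
 \Omega_j=\{G>2^j\},\qquad\widetilde\Omega_j=\{M1_{\Omega_j}>1/54\},\\
 \calF_j=\{R\in\calR_s\colon|R\cap\Omega_j|>|R|/2\ge|R\cap\Omega_{j+1}|\}.
\end{gather*}
Then $|\widetilde\Omega_j|\lesssim|\Omega_j|$. The function $G$ is finite almost everywhere,
and $G\ge Mf_1Mf_2$ has a positive lower bound on each rectangle. So the families $\calF_j$
partition $\calR_s$.

If $R\in\calF_j$, then $3R\subset\widetilde\Omega_j$, and at least half of $R$ lies in
$\widetilde\Omega_j\setminus\Omega_{j+1}$, where $G\le2^{j+1}$. Proposition \ref{prop:sum} with
this set gives
\[
 \sum_{R\in\calF_j}|\Lambda_{s,R}(f_0,f_1,f_2)|
 \lesssim2^{-\delta|s|/2}\,2^j\int_{\widetilde\Omega_j}Sf_0
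 \lesssim2^{-\delta|s|/2}\,2^j|\Omega_j|^{1/2}\|f_0\|_{L^2}.
\]
Thus $\sum_{R\in\calF_j}\Lambda_{s,R}(\cdot,f_1,f_2)$ is represented by a function $F_j$ that
vanishes outside $\widetilde\Omega_j$ and satisfies
$\|F_j\|_{L^2}\lesssim2^{-\delta|s|/2}2^j|\Omega_j|^{1/2}$. For $q\in\{1,p\}$, H\"older's
inequality yields
\[
 \sum_j\|F_j\|_{L^q}^q\lesssim2^{-q\delta|s|/2}\sum_j2^{jq}|\Omega_j|
 \sim2^{-q\delta|s|/2}\|G\|_{L^q}^q.
\]
The case $q=1$ shows that $T_s(f_1,f_2)=\sum_jF_j$ in $L^1$. The case $q=p$ and the
subadditivity of $\|\cdot\|_{L^p}^p$ then give
\[
 \|T(f_1,f_2)\|_{L^p}^p\le\sum_s\|T_s(f_1,f_2)\|_{L^p}^p\lesssim\|G\|_{L^p}^p
 \lesssim\|f_1\|_{L^{p_1}}^p\|f_2\|_{L^{p_2}}^p.\qedhere
\]
\end{proof}

\section{Linear commutators}\label{sec:comm}
In this section $n=1$.

\begin{prop}\label{prop:weight}
For $1<p<\infty$ there is an $\varepsilon=\varepsilon(p,\delta)>0$ such that $T$ is bounded on
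$L^p(w^\varepsilon)$ for every $w\in A_{2,Z}$. The bound depends on $w$ only through an upper
bound for $[w]_{A_{2,Z}}$.
\end{prop}
\begin{proof}
Let $R\in\calR_{s,l}$. Then $|R^1||R^2|/|R^3|=2^{s_1+s_2-s_3+1}$, so by lengthening one side we
can enlarge $3R$ to a Zygmund rectangle of measure $\lesssim2^{|s|}|R|$. Hence
$\ave{w}_{3R}\ave{w^{-1}}_{3R}\lesssim2^{2|s|}$. Put
$u_{i,l}=\sum_{\nu=2}^3|\nabla_l^{\{1,\nu\}}\bE_lf_i|$. By \eqref{eq:crude} and the
Cauchy--Schwarz inequality,
\[
 |\Lambda_{s,R}(f_0,f_1)|\lesssim2^{3|s|}
 \|1_{3R}u_{0,l}\|_{L^2(w^{-1})}\|1_{3R}u_{1,l}\|_{L^2(w)}.
\]
For fixed $l$ the rectangles $3R$ have bounded overlap. Sum over $R$ and $l$ with the
Cauchy--Schwarz inequality, and apply Lemma \ref{lem:S}(b) to $w$ and $w^{-1}$. This gives
\[
 \|T_s\|_{L^2(w)\to L^2(w)}\lesssim2^{3|s|}.
\]
Choose $\eta>0$ so small that $(1-\eta)\delta/2-3\eta>0$ and that the exponent $q$ defined by
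$1/p=(1-\eta)/q+\eta/2$ lies in $(1,\infty)$. Let $\varepsilon=\eta p/2$. Interpolating with
\eqref{eq:Ts} on $L^q$ by (F3), we get
\[
 \|T_s\|_{L^p(w^\varepsilon)\to L^p(w^\varepsilon)}
 \lesssim2^{-((1-\eta)\delta/2-3\eta)|s|},
\]
which is summable in $s$.
\end{proof}

In \cite{ALM} the supremum that defines $\|b\|_{\bmo_Z}$ is restricted to rectangles from
shifted dyadic grids, that is, to side lengths that are powers of $2$. The two norms are
equivalent, because every Zygmund rectangle is contained in such a Zygmund rectangle of at most
$16$ times its measure.

\begin{proof}[Proof of Theorem \ref{thm:comm}]
We may assume that $b$ is real and that $\|b\|_{\bmo_Z}\le1$. Cutting the first two sides of a
Zygmund rectangle into two equal parts and the third into four produces $16$ Zygmund
rectangles. So (F4) applies to every Zygmund rectangle. It shows that
$b\in L^p_{\mathrm{loc}}$ and that
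\[
 [e^{tb}]_{A_{2,Z}}\le C^2,\qquad-\gamma\le t\le\gamma.
\]

Suppose first that $b$ is bounded. Then $z\mapsto e^{zb}Te^{-zb}$ is an entire function with
values in the bounded operators on $L^p$, and its derivative at $0$ is $[b,T]$. Its norm at $z$
is the norm of $T$ on $L^p(e^{pb\operatorname{Re}z})$. By Proposition \ref{prop:weight}, this
is bounded for $|z|\le\varepsilon\gamma/p$ by a constant independent of $b$. Cauchy's estimate
gives $\|[b,T]\|_{L^p\to L^p}\lesssim1$.

For a general $b$, the truncations $b_N=\max(-N,\min(b,N))$ satisfy $\|b_N\|_{\bmo_Z}\le2$. If
$f$ is bounded and compactly supported, then $T(b_Nf)\to T(bf)$ in $L^p$ and $b_NTf\to bTf$
almost everywhere. Fatou's lemma along a subsequence gives
$\|[b,T]f\|_{L^p}\lesssim\|f\|_{L^p}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} E. Airta, K. Li and H. Martikainen,
\emph{Zygmund dilations: bilinear analysis and commutator estimates}, arXiv:2301.13655.

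\bibitem{BMMST} \'A. B\'enyi, J. M. Martell, K. Moen, E. Stachura and R. H. Torres,
\emph{Boundedness results for commutators with BMO functions via weighted estimates: a
comprehensive approach}, arXiv:1710.08515.

\bibitem{BCR} G. Beylkin, R. Coifman and V. Rokhlin,
\emph{Fast wavelet transforms and numerical algorithms I},
Comm. Pure Appl. Math. \textbf{44} (1991), 141--183.

\bibitem{Bu} S. M. Buckley, \emph{Summation conditions on weights},
Michigan Math. J. \textbf{40} (1993), 153--170.

\bibitem{CF} S.-Y. A. Chang and R. Fefferman,
\emph{A continuous version of duality of $H^1$ with BMO on the bidisc},
Ann. of Math. (2) \textbf{112} (1980), 179--201.

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss,
\emph{Factorization theorems for Hardy spaces in several variables},
Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{CW} R. R. Coifman and G. Weiss,
\emph{Extensions of Hardy spaces and their use in analysis},
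Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez,
\emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia,
\emph{Maximal and singular integral operators via Fourier transform estimates},
Invent. Math. \textbf{84} (1986), 541--561.

\bibitem{DLOPW} X. T. Duong, J. Li, Y. Ou, J. Pipher and B. Wick,
\emph{Weighted estimates of singular integrals and commutators in the Zygmund dilation
setting}, arXiv:1905.00999.

\bibitem{FP} R. Fefferman and J. Pipher,
\emph{Multiparameter operators and sharp weighted inequalities},
Amer. J. Math. \textbf{119} (1997), 337--369.

\bibitem{Fi} T. Figiel, \emph{Singular integral operators: a martingale approach},
Geometry of Banach spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. \textbf{158},
Cambridge Univ. Press, 1990, 95--110.

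\bibitem{FLM} B. Foster, K. Li and H. Martikainen,
\emph{Flag multiresolutions: $T1$, paraproducts and commutators}, arXiv:2609.38092.

\bibitem{HLLT} Y. Han, J. Li, C.-C. Lin and C. Tan,
\emph{Singular integrals associated with Zygmund dilations},
J. Geom. Anal. \textbf{29} (2019), 2410--2455.

\bibitem{HLMV} T. Hyt\"onen, K. Li, H. Martikainen and E. Vuorinen,
\emph{Multiresolution analysis and Zygmund dilations}, arXiv:2203.15777.

\bibitem{LM} K. Li and H. Martikainen,
\emph{On entangled and multi-parameter commutators}, arXiv:2412.02497.

\bibitem{MPTT} C. Muscalu, J. Pipher, T. Tao and C. Thiele,
\emph{Multi-parameter paraproducts}, Rev. Mat. Iberoam. \textbf{22} (2006), 963--976.

\bibitem{NW} A. Nagel and S. Wainger,
\emph{$L^2$ boundedness of Hilbert transforms along surfaces and convolution operators
homogeneous with respect to a multiple parameter group},
Amer. J. Math. \textbf{99} (1977), 761--785.

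\bibitem{RS} F. Ricci and E. M. Stein,
\emph{Multiparameter singular integrals and maximal functions},
Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 637--670.

\bibitem{SW} E. M. Stein and G. Weiss,
\emph{Interpolation of operators with change of measures},
Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

\end{thebibliography}

\end{document}
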